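\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GDCH}{GDCH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The Chow ring of double EPW quartics]{A short proof of the Beauville--Voisin--Franchetta conjecture for double EPW quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mazzanti, divisors and generically defined cycles on a double EPW quartic generate a subring of the Chow ring that injects into cohomology. So do the products of divisors with invariant cycles of codimension two. We give a short proof of both statements, including the Franchetta property, using only conics on Verra fourfolds. The new ingredient is an identity on the cube of the double EPW quartic, which comes from the fact that two points of a plane determine a line.
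\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chow rings of hyperk\"ahler varieties}

On a $K3$ surface, the second Chern class and all products of two divisors are proportional as zero-cycles \cite{BV04}. Beauville \cite{Bea07} and Voisin \cite{Voi08} conjectured that, on any hyperk\"ahler variety, a polynomial in divisors and Chern classes vanishes in the Chow ring once it vanishes in cohomology. The Franchetta conjecture \cite{FLV19} predicts the same for the ring $\GDCH^*$ of \emph{generically defined} cycles, those restricted from the universal family over the moduli stack. Laterveer and Vial \cite{LV} combined the two predictions into the Beauville--Voisin--Franchetta conjecture.

\subsection{The case of double EPW quartics}

Double EPW quartics are the hyperk\"ahler fourfolds constructed in \cite{IKKR17}. Such a fourfold $Y$ has an anti-symplectic involution $\iota$ and two Lagrangian fibrations over $\IP^2$, with divisor classes $h_1$ and $h_2$. Write $\CH^*(Y)^\pm$ for the eigenspaces of $\iota$. We prove the main theorem of \cite{Maz26} in its full form.

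\begin{theorem}[{\cite[Thms.~1.3 and 7.8]{Maz26}}]\label{thm:main}
For every double EPW quartic $Y$, the cycle class map is injective on the subring
\[
\langle \CH^1(Y),\GDCH^*(Y)\rangle\subset \CH^*(Y)
\]
and on the subgroups $\CH^1(Y)\cdot\CH^2(Y)^+$ and $\CH^1(Y)\cdot\CH^1(Y)\cdot\CH^2(Y)^+$.
\end{theorem}

The proof rests on two identities for a symmetric class $I\in\CH^2(Y\times Y)$, the anti-invariant part of an incidence correspondence of conics:
\begin{align}
m\,\Delta_Y&=I^2+I\cdot A+A' &&\text{in }\CH^4(Y\times Y),\label{eq:square}\\
\pr_1^*h_i\cdot I_{12}\cdot I_{13}&=\pr_1^*r_i\cdot I_{23} &&\text{in }\CH^5(Y\times Y\times Y),\quad i=1,2.\label{eq:cube}
\end{align}
Here $m$ is a positive integer, $r_i\in\GDCH^3(Y)$, and $A,A'$ are sums of exterior products of generically defined classes. The first identity writes an arbitrary cycle in terms of $I$. The second says how $h_i$ multiplies the result.

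\subsection{Relation to earlier work}

Identity \eqref{eq:square} is a form of \cite[Props.~4.5 and 4.10]{Maz26}. The idea of squaring an incidence correspondence is due to Voisin \cite{Voi08}, and Zhang \cite{Zha24} adapted it to conics. We reprove the identity by this method. We obtain $m>0$ directly as an intersection multiplicity, which replaces the tangent cone computations and the use of Mumford's theorem in \cite[Sec.~5.1]{Maz26}. Our way of applying \eqref{eq:square} to anti-invariant one-cycles follows Laterveer \cite{Lat} and \cite[Lem.~7.7]{Maz26}.

Identity \eqref{eq:cube} is new, to our knowledge. With it, one argument treats all divisors, and no list of relations has to be checked. In \cite{Maz26}, the Franchetta property is drawn from moduli spaces of twisted sheaves, their motives, and the Franchetta property for squares of $K3$ surfaces. The remaining relations use the quartic model of $Y/\iota$, the class of the fixed surface, and Voisin's surface decompositions. The shortcut for the first assertion in \cite[Rmk.~7.3]{Maz26} needs the same Franchetta theorem, the fixed surface, and Rie\ss's theorem \cite{Rie16}. We use none of these inputs. Our proof of the Franchetta property borrows the strategy of \cite{FLV19,FLV21}, namely to pass to a power of a simpler variety and stratify its universal family, but none of their results.

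Identity \eqref{eq:cube} also supplies a step that we could not recover from \cite[Prop.~7.6]{Maz26}. There, as in \cite{LV21}, multiplication by $h=h_1+h_2$ on invariant cycles is controlled by the normal bundle $\Ox(4h)$ of $Y/\iota$ in a cone. The same argument is then applied to $h_2$, using a $\IP^3$-bundle over $\IP^2$. But that bundle is isomorphic to the cone near $Y/\iota$, so the normal bundle is again $\Ox(4h)$. Our argument treats $h_1$ and $h_2$ separately.

\subsection{Structure}

Section~\ref{sec:construction} recalls the construction of $Y$ from a Verra fourfold $X$. Section~\ref{sec:verra} contains two lemmas on $X\times X$. The two identities are proved for general $Y$ in Section~\ref{sec:incidence}. In Section~\ref{sec:franchetta} we deduce the Franchetta property and specialise to arbitrary $Y$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:BV}.

\subsection{Conventions}

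Varieties are complex and Chow groups have rational coefficients. A class is \emph{even} or \emph{odd} if it is invariant or anti-invariant under the involution at hand. On a product, parity is considered in each factor separately. A class is \emph{supported} on a closed subset if it is pushed forward from that subset. Subscripts, as in $I_{12}$, denote pullback from the indicated factors, and $\Gamma^t$ is the transpose of a correspondence $\Gamma$.

\section{Double EPW quartics and Verra fourfolds}\label{sec:construction}

This section collects the facts about double EPW quartics that we take as known.

\subsection{The construction via conics}\label{subsec:conics}

Let $\IT\subset\IP^9$ be the cone over the Segre variety $\IP^2\times\IP^2$ with its vertex removed. It is the total space of $\Ox(1,1)$. A form $f\in\IA:=H^0(\IP^2\times\IP^2,\Ox(2,2))$ defines a \emph{Verra fourfold}
\[
X=\{(z,w)\in\IT\mid w^2=f(z)\}.
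\]
Let $\pi=(\pi_1,\pi_2)\colon X\to\IP^2\times\IP^2$ be the double cover, $\sigma$ its involution, and $H_i$ the pullback of a line under $\pi_i$. For general $f$, the fourfold $X$ is smooth and $\pi_i$ is a quadric surface bundle with smooth sextic discriminant $C_i$. The fibres over $C_i$ are cones of rank $3$. On the other fibres, $\sigma$ exchanges the two rulings.

Let $F$ be the Hilbert scheme of conics $c\subset X$ with $H_1\cdot c=H_2\cdot c=1$. Each $\pi_i(c)$ is a line $L_i$. Either $c$ is smooth and maps isomorphically to both lines, or $c$ is a union of two lines, one contracted by each $\pi_i$.

\begin{theorem}[{\cite[Thm.~0.2 and Secs.~2--3]{IKKR17}}]\label{thm:IKKR}
Double EPW quartics form an irreducible $19$-dimensional family of hyperk\"ahler fourfolds of $K3^{[2]}$-type. The classes $h_1,h_2$ span $H^2(Y,\IQ)^+$, and $h=h_1+h_2$ is ample. For general $f$, the map $c\mapsto(L_1,L_2)$ factors as
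\[
F\xrightarrow{\ \alpha\ }Y\xrightarrow{\ \rho\ }\IP^{2\vee}\times\IP^{2\vee},
\]
where $\alpha$ is a smooth $\IP^1$-fibration over a double EPW quartic and $\rho$ is the finite map given by the two Lagrangian fibrations. The involution $\sigma$ induces $\iota$. A general double EPW quartic arises in this way.
\end{theorem}

We also use two facts about fourfolds of $K3^{[2]}$-type \cite[Secs.~2--3]{OG08}. The cup product identifies $H^4(Y,\IQ)$ with $\Sym^2H^2(Y,\IQ)$. Under this identification, $c_2(Y)$ is a non-zero multiple of the inverse of the Beauville--Bogomolov form $q$.

A conic $c$ with $\alpha(c)=y$ lies on the surface $D_y=\pi^{-1}(L_1\times L_2)$, which is smooth for general $y$. If $D_y$ is smooth, it is a quartic del Pezzo surface with anticanonical class $c+\sigma c$. Then $c^2=0$, $c\cdot\sigma c=2$, and $|c|$ is a base-point-free pencil. Since $\rho$ is finite, this pencil is the fibre $\alpha^{-1}(y)$.

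\subsection{Generically defined cycles}

Let $\mathcal U$ be the moduli stack of double EPW quartics with their two fibrations ordered. The ring $\GDCH^*(Y)$ is taken with respect to $\mathcal U$. Corollary~\ref{cor:all} will show that it agrees with the ring described in \cite[Sec.~3]{Maz26}.

Fix a dense open subset $B\subset\IA$, stable under scaling, over which the statements of Section~\ref{subsec:conics} hold and $X,F,Y$ form smooth projective families. The family $\mathcal Y\to B$ is obtained from the relative Hilbert scheme by Stein factorisation, and $B\to\mathcal U$ is dominant.

Until Corollary~\ref{cor:all} we assume $f\in B$, and ``generically defined'' refers to the families over $B$ and their fibre products. We write $\GDCH_B^*$ for these classes. They are stable under products, and under pullback and pushforward along morphisms of these families. We call a class on a product \emph{decomposable} if it is a sum of exterior products of generically defined classes.

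\begin{lemma}\label{lem:even}
Every class in $\GDCH^*_B(Y)$ is even.
\end{lemma}

\begin{proof}
The action $t\cdot(f,w)=(t^2f,tw)$ of $\mathbb G_m$ induces an action on $\mathcal Y$, in which $-1$ acts as $\iota$. As $\mathbb G_m$ is connected and rational, it acts trivially on $\CH^*(\mathcal Y)$.
\end{proof}

\section{Odd cycles on the square of a Verra fourfold}\label{sec:verra}

In this section we find two situations in which an odd class on $X\times X$ must come from the diagonal. Consider the projectors $\Delta^\pm=\frac12(\Delta_X\pm\Gamma_\sigma)$. The class $2\Delta^+$ is the pullback of the diagonal of $\IP^2\times\IP^2$, so it is decomposable. The quadric bundle gives $\chi(X)=4\chi(\IP^2)-\chi(C_1)=30$, and the Lefschetz trace formula yields
\begin{equation}\label{eq:trace}
\deg(\Delta^-\cdot\Delta_X)=\chi(X)-\chi(\IP^2\times\IP^2)=21.
\end{equation}

\begin{lemma}\label{lem:quadric}
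Fix $i$ and let $K=\{(x,x')\in X\times X\mid\pi_i(x)=\pi_i(x')\}$.
\begin{enumerate}
\item[(a)] We have $H_i\cdot\Delta^-=0$, where $H_i$ is pulled back from either factor.
\item[(b)] A class on $Y\times X\times X$ that is odd in both copies of $X$ and supported on $Y\times K$ equals $r\times\Delta^-$ for some $r\in\CH^*(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a scheme $S$ of finite type over $\IP^2$, let $Q\to S$ be the base change of $\pi_i$. Flat pullback to $Q$, followed by the difference of the pushforwards along $(\id,\id)$ and $(\id,\sigma)$, defines a map
\[
\CH_*(S)\longrightarrow\CH_*(Q\times_SQ)^{--}
\]
to the classes that are odd in both factors. We claim that it is surjective, and that its target vanishes if $S$ maps into $C_i$.

By localisation and Noetherian induction, it suffices to check this when $S$ is the spectrum of a field. Field extension is injective on rational Chow groups, so we may take the field algebraically closed. Then $Q$ is a smooth quadric surface or a cone of rank $3$. Both are cellular, so $\CH_*(Q\times Q)$ is spanned by exterior products. The cone has no non-zero odd classes, since its Chow groups are detected by degree. On the smooth quadric, the odd classes are spanned by the difference of the two rulings. Hence $\CH_*(Q\times Q)^{--}$ is spanned by the non-zero class $\Delta_Q-\Gamma_\sigma$. This proves the claim.

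For (a), take $S=C_i$. The image of $[C_i]$ is zero, and it pushes forward to $12H_i\cdot\Delta^-$. For (b), take $S=Y\times\IP^2$. By the claim, the given class has the form $\sum_k s_k\times(H_i^k\cdot\Delta^-)$ with $s_k\in\CH^*(Y)$. The terms with $k>0$ vanish by (a).
\end{proof}

\begin{lemma}\label{lem:XX}
A class in $\GDCH_B^*(X\times X)$ that is odd in both factors is a rational multiple of $\Delta^-$. In particular, it vanishes if it is homologically trivial.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\IA\times\IT$ be the universal Verra fourfold. The equation $f(z)=w^2$ is affine linear in $f$, so $\mathcal X$ is an affine bundle over $\IT$. Thus $\CH^*(\mathcal X)$ is generated by $H_1$ and $H_2$. Since $\Ox(2,2)$ separates points, the open subset $\{z\neq z'\}$ of $\mathcal X\times_\IA\mathcal X$ is likewise an affine bundle over an open subset of $\IT\times\IT$. All its classes come from $(\IP^2\times\IP^2)^2$ and are even in each factor.

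The complement of this open subset is the union of the diagonal and the graph of $\sigma$, both isomorphic to $\mathcal X$. By localisation, a class on $\mathcal X\times_\IA\mathcal X$ that is odd in both factors therefore restricts on $X\times X$ to $u\cdot\Delta^-$, with $u$ a polynomial in $H_1,H_2$. Now apply Lemma~\ref{lem:quadric}(a) and \eqref{eq:trace}.
\end{proof}

\section{The incidence correspondence}\label{sec:incidence}

We now define $I$ and prove the identities \eqref{eq:square} and \eqref{eq:cube} for $f\in B$.

\subsection{The odd part of the universal conic}

Let $P\subset F\times X$ be the universal conic, an integral variety of dimension $6$. Its image in $Y\times X$ is
\[
\mathcal D=\{(y,x)\mid x\in D_y\},
\]
which is stable under $\id\times\sigma$. Hence $\Delta^-\circ P=\frac12(P-(\id\times\sigma)_*P)$ has zero pushforward to $Y\times X$. With rational coefficients, the projective bundle formula holds for $\alpha$ and the class $\xi=\frac12c_1(T_{F/Y})$. It gives
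\[
\Delta^-\circ P=(\alpha\times\id)^*v,\qquad\text{where }v=(\alpha\times\id)_*\bigl(\xi\cdot(\Delta^-\circ P)\bigr)\in\CH^3(Y\times X).
\]
The class $v$ is generically defined, supported on $\mathcal D$, and odd in $X$. It is also odd in $Y$, because $\sigma\times\sigma$ preserves $P$. Set
\[
I=v^t\circ v\in\CH^2(Y\times Y),\qquad \mu=v_{12}\cdot v_{13}\in\CH^6(Y\times X\times X).
\]
Then $I$ is symmetric and odd in both factors, and $\mu$ is odd in both copies of $X$. Viewing $\mu$ as a correspondence from $Y$ to $X\times X$, the projection formula gives
\begin{equation}\label{eq:mu}
I^2=\mu^t\circ\mu,
\end{equation}
where $I^2$ is the intersection product of $I$ with itself.

\subsection{The identity on the cube}

\begin{proposition}\label{prop:cube}
There are classes $r_i\in\GDCH^3_B(Y)$ with $\pr_1^*h_i\cdot\mu=r_i\times\Delta^-$. Consequently, \eqref{eq:cube} holds.
\end{proposition}

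\begin{proof}
Write $H_i$ and $H_i'$ for the classes coming from the two copies of $X$. Since $v=\Delta^-\circ v$, Lemma~\ref{lem:quadric}(a) gives $H_i\cdot\mu=H_i'\cdot\mu=0$. Therefore
\[
h_i\cdot\mu=(h_i-H_i-H_i')\cdot\mu.
\]
The class $\mu$ is supported on the set of $(y,x,x')$ such that $\pi_i(x)$ and $\pi_i(x')$ both lie on the line $L_i$ attached to $y$. Where these two points are distinct, $L_i$ is the line joining them. The map sending two distinct points of $\IP^2$ to their join is bilinear, so it pulls $\Ox_{\IP^{2\vee}}(1)$ back to $\Ox(1,1)$. The line bundle with class $h_i-H_i-H_i'$ is thus trivial on this part of the support.

By localisation, $h_i\cdot\mu$ is supported on $Y\times K$, and Lemma~\ref{lem:quadric}(b) gives $h_i\cdot\mu=r_i\times\Delta^-$. By \eqref{eq:trace}, the class $21r_i=\pr_{1*}(h_i\cdot\mu\cdot\pr_{23}^*\Delta_X)$ is generically defined. Finally, apply $v^t$ to both copies of $X$. This takes $\mu$ to $I_{12}\cdot I_{13}$ and $\Delta^-$ to $v^t\circ\Delta^-\circ v=I$, which proves \eqref{eq:cube}.
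\end{proof}

\subsection{The identity on the square}

Let $W=(\alpha\times\alpha)^{-1}(\Gamma_\iota)$, an irreducible subvariety of $F\times F$ of dimension $6$.

\begin{lemma}\label{lem:meet}
Outside a closed subset $\Sigma\subset F\times F$ of dimension at most $5$, the scheme $c\cap c'$ consists of two reduced points if $(c,c')\in W$, and has length at most one otherwise.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the following three sets of pairs.

\emph{Pairs with a common component.} The diagonal has dimension $5$. The lines $\ell$ contracted by $\pi_1$ form a three-dimensional family. A conic containing $\ell$ is determined by a line that meets $\ell$ and lies in a fibre of $\pi_2$ over the line $\pi_2(\ell)$. Each smooth fibre contains two such lines. Only finitely many of these fibres are cones, since $C_2$ contains no line. So the conics containing $\ell$ form a family of dimension at most one. The same holds with $\pi_1$ and $\pi_2$ exchanged. Hence the pairs sharing a line have dimension at most $3+1+1$.

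\emph{Pairs on a common singular surface $D_y$.} Since $\rho$ is finite, these have dimension at most $3+1+1$.

\emph{Pairs in $W$ that lie on a smooth $D_y$ and do not meet transversally.} These are not dense in $W$, because $|\sigma c|$ has no base points.

Now let $(c,c')\notin\Sigma$. If $(c,c')\in W$, the assertion follows from $c\cdot\sigma c=2$. Conversely, suppose that $c\cap c'$ contains a subscheme $Z$ of length two. If some $\pi_i$ contracted $Z$, then $Z$ would lie on the contracted components of both conics. These would coincide, as $Z$ spans a line. So $\pi_i(Z)$ spans both $\pi_i(c)$ and $\pi_i(c')$, and the conics lie on the same smooth surface $D_y$. There $c'\cdot c\geq2$ and $c'\cdot(c+\sigma c)=2$. Since $\sigma c$ is nef, $c'\cdot\sigma c=0$. Thus $c'\in|\sigma c|$, that is, $(c,c')\in W$.
\end{proof}

\begin{proposition}\label{prop:square}
Identity \eqref{eq:square} holds with $m>0$ and with $A,A'$ decomposable.
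\end{proposition}

\begin{proof}
Let $J=P\times_XP$ and let $\varphi\colon J\to F\times F$ be the projection, whose fibre over $(c,c')$ is $c\cap c'$. The fibres of the surjection $P\to X$ have dimension at most $3$, because the conics through a point lie over a surface $\IP^1\times\IP^1\subset\IP^{2\vee}\times\IP^{2\vee}$. As $P$ is irreducible, fibres of dimension $3$ occur only over a set of dimension at most $2$. Hence $\dim J\leq8$. Since $P$ is a local complete intersection, so is $J$, of pure dimension $8$, and $\varphi_*[J]=P^t\circ P$.

The virtual normal bundle of $\varphi$ is $N=T_X-\pr_1^*T_{P/F}-\pr_2^*T_{P/F}$, where $T_{P/F}$ is the virtual relative tangent bundle. We claim that
\begin{equation}\label{eq:double}
(\varphi_*[J])^2=\varphi_*(c_2(N)\cap[J])+m[W]\qquad\text{with }m>0.
\end{equation}
This is an equality of $6$-cycles, so we may remove $\Sigma$. By Lemma~\ref{lem:meet}, $\varphi$ then becomes unramified. The fibre product $J\times_{F\times F}J$ is the disjoint union of its diagonal and a scheme mapping two-to-one onto $W$. The diagonal contributes $c_2(N)\cap[J]$ by the excess intersection formula \cite[Thm.~6.3 and Prop.~6.6]{Ful98}. The other part has the expected dimension $6$, so it contributes with positive multiplicities \cite[Prop.~7.1]{Ful98}. This proves \eqref{eq:double}.

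Put $H=H_1+H_2$. The fourfold $X$ is a divisor of class $2H$ in $\IT$. The variety $P$ is a divisor in the $\IP^2$-bundle over $F$ of planes spanned by the conics, whose relative hyperplane class is $H$. By the normal and Euler sequences, $c_2(N)$ is therefore a polynomial in $H_1,H_2$ with decomposable classes on $F\times F$ as coefficients.

For a monomial $u$ in $H_1,H_2$ we have
\[
\varphi_*(u\cap[J])=P^t\circ(u\cdot\Delta^+)\circ P+P^t\circ(u\cdot\Delta^-)\circ P.
\]
The first term is decomposable. The second is $\tilde I:=(\alpha\times\alpha)^*I$ if $u=1$, and vanishes otherwise by Lemma~\ref{lem:quadric}(a). So \eqref{eq:double} becomes $m[W]=\tilde I^2+\tilde I\cdot E+E'$ with $E,E'$ decomposable. Multiply by $\xi\times\xi$ and push forward to $Y\times Y$. This gives $m\Gamma_\iota=I^2-I\cdot A+A'$ for suitable decomposable $A,A'$. Pulling back by $\iota\times\id$ and using Lemma~\ref{lem:even}, we obtain \eqref{eq:square}.
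\end{proof}

The classes $I^2$ and $A'$ are even in each factor, while $I\cdot A$ is odd in each factor. So \eqref{eq:square} implies
\begin{align}
m\gamma&=(I^2)_*\gamma+A'_*\gamma &&\text{for }\gamma\in\CH^*(Y)^+,\label{eq:even}\\
m\gamma&=(I\cdot A)_*\gamma &&\text{for }\gamma\in\CH^*(Y)^-.\label{eq:odd}
\end{align}

\section{The Franchetta property}\label{sec:franchetta}

We first determine the generically defined cycles over $B$, and then pass to all double EPW quartics.

\begin{proposition}\label{prop:franchetta}
For $f\in B$, the ring $\GDCH^*_B(Y)$ injects into cohomology and is generated by $h_1$, $h_2$ and $c_2(Y)$.
\end{proposition}

\begin{proof}
Let $\gamma\in\GDCH_B^*(Y)$ be homologically trivial. Then $A'_*\gamma=0$ because $A'$ is decomposable, and $\mu_*\gamma=0$ by Lemma~\ref{lem:XX}. Since $\gamma$ is even, \eqref{eq:mu} and \eqref{eq:even} give $\gamma=0$.

It remains to see that the cohomology class of any $\gamma\in\GDCH^k_B(Y)$ is a polynomial in $h_1,h_2,c_2(Y)$. For $k\neq2$ this follows from evenness and the hard Lefschetz theorem. For $k=2$, write $V^\pm=H^2(Y,\IQ)^\pm$, so that $[\gamma]\in\Sym^2V^+\oplus\Sym^2V^-$. Using $q$, view the second component as an endomorphism of $V^-$. It remains a Hodge class along $B$, so it preserves the period lines of all nearby fibres. By the local Torelli theorem and the dominance of $B\to\mathcal U$, these lines fill an open subset of the $19$-dimensional quadric $\{q=0\}\subset\IP(V^-_\IC)$. The endomorphism is therefore a scalar, and $[\gamma]\in\Sym^2V^++\IQ c_2(Y)$.
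\end{proof}

\begin{corollary}\label{cor:all}
Let $Y$ be any double EPW quartic. Then $\GDCH^*(Y)$ injects into cohomology and is generated by $h_1$, $h_2$ and $c_2(Y)$. Moreover, \eqref{eq:square} and \eqref{eq:cube} hold for some symmetric class $I$ that is odd in both factors.
\end{corollary}

\begin{proof}
Since $B\to\mathcal U$ is dominant, there is a smooth connected pointed curve $(T,0)$ with a morphism $T\to\mathcal U$ that sends $0$ to $Y$ and lifts to $B$ over $T\setminus\{0\}$. The class $I$ is defined over $T\setminus\{0\}$. Extend it over $T$, and project the extension to the classes that are symmetric and odd in both factors.

In a smooth projective family, the fibres on which a given cycle vanishes are parametrised by a countable union of closed subsets \cite[Lem.~3.2]{Voi14}. So a relation that holds on uncountably many fibres over $T$ holds on $Y$.

For $t\neq0$, Propositions~\ref{prop:cube}, \ref{prop:square} and~\ref{prop:franchetta} give \eqref{eq:square} and \eqref{eq:cube} on $Y_t$, with $A,A',r_i$ expressed as rational polynomials in $h_1,h_2,c_2$ on the various factors. There are only countably many choices of these polynomials and of $m$. One choice works for uncountably many $t$, and hence for $Y$. In the same way, every class on the universal family over $\mathcal U$ restricts on $Y$ to a polynomial in $h_1,h_2,c_2$. If such a polynomial vanishes in $H^*(Y,\IQ)$, it vanishes in every $H^*(Y_t,\IQ)$. It then vanishes in $\CH^*(Y_t)$ for $t\neq0$, and hence in $\CH^*(Y)$.
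\end{proof}

\section{The Beauville--Voisin--Franchetta conjecture}\label{sec:BV}

Let $Y$ be any double EPW quartic and put $R^*=\GDCH^*(Y)$. The rest of the proof uses only Corollary~\ref{cor:all} and the cohomology of $Y$. Note that \eqref{eq:even} and \eqref{eq:odd} hold on $Y$. Since $\CH^1(Y)$ injects into cohomology, we have $\CH^1(Y)^+=\IQ h_1\oplus\IQ h_2$. Write
\[
A=a\times1+\sum_{i,j}a_{ij}\,h_i\times h_j+1\times b,\qquad a,b\in R^2,\quad a_{ij}\in\IQ.
\]
For an odd class $\gamma$, formula \eqref{eq:odd} then reads
\begin{equation}\label{eq:expanded}
m\gamma=I_*(a\gamma)+\sum_{i,j}a_{ij}\,h_j\cdot I_*(h_i\gamma)+b\cdot I_*\gamma.
\end{equation}
The map $I_*$ lowers codimension by two and takes values in odd classes.

\begin{lemma}\label{lem:products}
For $i=1,2$, the following hold.
\begin{enumerate}
\item[(a)] $h_i\cdot\CH^*(Y)^+\subset R^*$.
\item[(b)] $h_i\cdot\CH^1(Y)^-\cdot\CH^2(Y)^+=0$.
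\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\kappa\in\CH^2(Y)$ be the restriction of $I$ to the diagonal. Pulling \eqref{eq:cube} back along $(y,y')\mapsto(y',y,y)$ gives $\pr_2^*h_i\cdot I^2=\kappa\times r_i$. For even $\gamma$, formula \eqref{eq:even} now yields
\[
m\,h_i\gamma=\deg(\kappa\gamma)\,r_i+h_i\cdot A'_*\gamma\in R^*,
\]
where the degree is zero unless $\kappa\gamma$ is a zero-cycle.

(b) Let $\delta\in\CH^1(Y)^-$ and $\beta\in\CH^2(Y)^+$. For $\gamma=\delta$, only the first term of \eqref{eq:expanded} survives, since $\CH^0(Y)^-=0$. Hence $\delta=I_*\zeta$ with $\zeta=a\delta/m$. Multiply \eqref{eq:cube} by $\pr_1^*\beta\cdot\pr_2^*\zeta$ and push forward to the third factor. The left side becomes $I_*(h_i\delta\beta)$. The right side vanishes, because $r_i\beta\in\CH^5(Y)=0$. Applying \eqref{eq:expanded} to the odd zero-cycle $h_i\delta\beta$, we find $m\,h_i\delta\beta=b\cdot I_*(h_i\delta\beta)=0$.
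\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=\CH^1(Y)\cdot\CH^2(Y)^+$, and let $\gamma\in M$ be homologically trivial. Its even and odd parts $\gamma^\pm$ are also homologically trivial. By Lemma~\ref{lem:products}(a), $\gamma^+$ lies in $R^3$, so it vanishes. For $\gamma^-$, every term on the right of \eqref{eq:expanded} is zero: $a\gamma^-=0$ for dimension reasons, $h_i\gamma^-=0$ by Lemma~\ref{lem:products}(b), and $I_*\gamma^-$ is a homologically trivial divisor. Thus $M$ injects into cohomology.

By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, every one-cycle is homologous to an element of $h^2\cdot\CH^1(Y)\subset M$. Therefore $M=h^2\cdot\CH^1(Y)$. It follows that $\CH^1(Y)\cdot M$ is spanned by the classes $h^2dd'$, where each of the divisors $d,d'$ is even or odd. If their parities agree, this class lies in $R^4$ by Lemma~\ref{lem:products}(a). Otherwise it is zero by Lemma~\ref{lem:products}(b). So $\CH^1(Y)\cdot M\subset R^4$ also injects into cohomology.

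Finally, consider the subring generated by $\CH^1(Y)$ and $R^*$, that is, by divisors and $c_2(Y)$. Among three divisors, each even or odd, two have an even product. So the subring lies in $M$ in codimension three, and in $\CH^1(Y)\cdot M+\IQ c_2(Y)^2\subset R^4$ in codimension four. In codimension two it is spanned by $\Sym^2\CH^1(Y)$ and $c_2(Y)$. The first space injects into $\Sym^2H^2(Y,\IQ)=H^4(Y,\IQ)$. Its image does not contain the non-degenerate tensor $c_2(Y)$, because divisors do not span $H^2(Y,\IQ)$. This gives injectivity in codimension two, and codimensions zero and one are clear.
\end{proof}

\section*{Glossary of notation}

\noindent
\begin{tabular}{@{}lll}
$Y,\ \iota,\ h_i$ & a double EPW quartic, its involution and fibration classes & \S\ref{sec:construction}\\
$X,\ \sigma,\ H_i$ & a Verra fourfold, its involution and fibration classes & \S\ref{sec:construction}\\
$\alpha\colon F\to Y$ & the Hilbert scheme of conics, fibred over $Y$ & \S\ref{sec:construction}\\
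$B,\ \mathcal U$ & the space of general forms $f$ and the moduli stack & \S\ref{sec:construction}\\
$\Delta^\pm$ & the even and odd parts of the diagonal of $X$ & \S\ref{sec:verra}\\
$P,\ v$ & the universal conic and its odd part, descended to $Y\times X$ & \S\ref{sec:incidence}\\
$I,\ \mu$ & the classes $v^t\circ v$ and $v_{12}\cdot v_{13}$ & \S\ref{sec:incidence}
\end{tabular}

\end{document}
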